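\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rmL}{\mathrm{L}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\title[Multiplicative complexity of small matrix products]{Twenty multiplications are necessary for $3\times 3$ matrices with commuting entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrices with commuting entries can be multiplied with fewer multiplications than the known bilinear algorithms use. For $3\times3$ matrices, Rosowski showed that $21$ suffice, and in 1999 Bl\"aser showed that $18$ are necessary. We prove that $20$ are necessary over every field, even if divisions are allowed. We also determine the exact multiplicative complexity of all the other formats with sides at most three. Finally, we show that the product of a $2\times n$ and an $n\times 2$ matrix takes exactly $\lceil 7n/2\rceil$ multiplications, so that commutativity gives no advantage in this format.
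\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $X$ and $Y$ be matrices of commuting indeterminates, of sizes $l\times n$ and $n\times m$. The \emph{multiplicative complexity} of their product is
\[
\rmL(l,n,m)=\min\Bigl\{r : XY={\textstyle\sum_{t=1}^r} u_t v_t\, C_t \text{ for some linear forms } u_t,v_t \text{ and } C_t\in K^{l\times m}\Bigr\},
\]
where each linear form may involve the entries of both matrices. Over an infinite field, this is the least number of nonscalar multiplications and divisions in a straight-line program for $XY$; see \cite{Str73} and \cite[Ch.~14]{BCS}.

If $u_t$ may depend only on $X$ and $v_t$ only on $Y$, one obtains the \emph{rank} of matrix multiplication. Rank and multiplicative complexity differ by at most a factor of two, so they define the same exponent, which is now known to be at most $9/4$ \cite{OAI,Li}. For a fixed format the distinction matters. For instance, the formats $(2,2,3)$ and $(2,3,2)$ both have rank $11$ \cite{HK,Ale}, while $\rmL(2,2,3)=10$. In particular, lower bounds on rank, such as the bound $19$ for $3\times3$ matrices in \cite{Bla03}, do not carry over to multiplicative complexity.

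The use of commutativity goes back to Winograd \cite{Win68} and Waksman \cite{Wak}, whose algorithm takes $n(lm+l+m-1)/2$ multiplications when $n$ is even. For $2\times2$ matrices, Strassen's seven multiplications \cite{Str69} are optimal \cite{Win71}. For $3\times3$ matrices, Laderman found a bilinear algorithm with $23$ multiplications \cite{Lad}. With commuting entries, Makarov lowered this number to $22$ \cite{Mak}, and Rosowski to $21$ \cite{Ros}.

Much less is known in the other direction. To our knowledge, the best lower bound for small formats over an arbitrary field is Bl\"aser's \cite{Bla99}:
\begin{equation}\label{eq:blaser}
\rmL(l,n,m)\geq (l+m-1)n+l+m-3 \qquad (l,m\geq 2).
\end{equation}
It gives $18$ for $3\times 3$ matrices and $3n+1$ for the format $(2,n,2)$. For the latter, Ja'Ja' proved the bound $\lceil 27n/8\rceil$ over $\mathbb F_2$ \cite{JaJa}.

We prove that over every field
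\[
\rmL(3,3,3)\geq 20 \qquad\text{and}\qquad \rmL(2,n,2)=\lceil 7n/2\rceil ,
\]
and we close the gap in all the other formats with sides at most three. Since $\rmL(l,n,m)=\rmL(m,n,l)$, and since the standard algorithm is optimal when one side equals $1$, the formats to consider are the following.
\[
\begin{array}{l|cccccc}
(l,n,m) & (2,2,2)&(2,2,3)&(2,3,2)&(3,2,3)&(2,3,3)&(3,3,3)\\ \hline
\text{lower bound \eqref{eq:blaser}} &7&10&10&13&14&18\\
\text{new lower bound} &&&11&14&15&20\\
\text{upper bound} &7&10&11&14&15&21
\end{array}
\]
We do not decide whether $\rmL(3,3,3)$ is $20$ or $21$. We do show that $21$ is optimal among algorithms in which, as in Rosowski's, every matrix $C_t$ has rank one.

The proofs build on two classical ideas. The first is Strassen's observation that a short decomposition of a tensor forces a commutator of its slices to have small rank \cite{Str83}. The second is the substitution method, which was combined with commutators in \cite{Bla03,Lan}. Those arguments normalize a slice of full rank. We instead normalize a slice of the smallest possible rank, and we invert it only on the space of the products. Its large radical already accounts for the term $(l+m-1)n$ in \eqref{eq:blaser}. A commutator of two directions tangent to the rank-one matrices then contributes up to $n$ further multiplications.

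Section \ref{sec:prelim} fixes notation and recalls the algorithms that give the upper bounds. Section \ref{sec:bounds} contains the commutator identity and applies it to four configurations of the matrices $C_t$. The results stated above are deduced in Section \ref{sec:conseq}.

\section{Preliminaries}\label{sec:prelim}

An algorithm over $K$ is also an algorithm over the algebraic closure of $K$. In all proofs of lower bounds we therefore assume that $K$ is algebraically closed. Its characteristic is arbitrary.

\subsection{Algorithms and their polarization}

Let $V=K^{l\times n}\oplus K^{n\times m}$, with elements $w=(X,Y)$. An \emph{algorithm of length $r$} is a polynomial identity
\begin{equation}\label{eq:alg}
XY=\sum_{t=1}^r u_t(w)v_t(w)\,C_t ,\qquad u_t,v_t\in V^*,\quad 0\neq C_t\in K^{l\times m}.
\end{equation}
We call the $C_t$ its \emph{coefficient matrices}. A change of variables replaces all $C_t$ by $gC_th$, for any invertible $g$ and $h$. Transposing \eqref{eq:alg} replaces them by $C_t\T$ and exchanges $l$ with $m$.

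For $d\in K^{l\times m}$ and $w=(X,Y)$, $\tilde w=(\tilde X,\tilde Y)$ in $V$, define
\begin{gather*}
\gamma_t(d)=\tr(d\T C_t),\qquad Q_d(w,\tilde w)=\tr\bigl(d\T(X\tilde Y+\tilde XY)\bigr),\\
B_t(w,\tilde w)=u_t(w)v_t(\tilde w)+v_t(w)u_t(\tilde w).
\end{gather*}
Polarizing \eqref{eq:alg} gives
\begin{equation}\label{eq:polar}
Q_d=\sum_{t=1}^r\gamma_t(d)B_t\qquad\text{for all } d\in K^{l\times m}.
\end{equation}
This passage to symmetric bilinear forms is standard, cf.\ \cite{JaJa}.

For $a\in K^l$ and $b\in K^m$, write $x_a(w)=X\T a$ and $y_b(w)=Yb$. These are vectors of $K^n$, whose standard pairing is denoted by $\langle\cdot,\cdot\rangle$. Then $\gamma_t(ab\T)=a\T C_tb$ and
\begin{equation}\label{eq:rankone}
Q_{ab\T}(w,\tilde w)=\langle x_a(w),y_b(\tilde w)\rangle+\langle x_a(\tilde w),y_b(w)\rangle .
\end{equation}

\subsection{Rosowski's algorithms}

The next two algorithms, from \cite{Ros}, work over every commutative ring.

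\begin{example}\label{ex:two}
Let $n=2$, and put $P_i=X_{i1}(Y_{11}+X_{i2})$. Then
\begin{align*}
(XY)_{i1}&=P_i+X_{i2}(Y_{21}-X_{i1}),\\
(XY)_{ij}&=(X_{i1}+Y_{2j})(X_{i2}+Y_{11}+Y_{1j})-P_i-Y_{2j}(Y_{11}+Y_{1j})\qquad (j\geq2).
\end{align*}
Hence $\rmL(l,2,m)\leq lm+l+m-1$. In particular, $\rmL(2,2,2)\leq7$ and $\rmL(3,2,3)\leq 14$.
\end{example}

\begin{example}\label{ex:three}
Let $n=m=3$. Then
\[
(XY)_{ik}=\sum_{j\neq k}\bigl[(X_{ij}+Y_{kj})(X_{ik}+Y_{jk})-Y_{jk}Y_{kj}\bigr]+X_{ik}\Bigl(Y_{kk}-\sum_{j\neq k}(X_{ij}+Y_{kj})\Bigr).
\]
Both products in the square bracket are symmetric in $j$ and $k$, and the second does not depend on $i$. Hence $\rmL(l,3,3)\leq 6l+3$. In particular, $\rmL(2,3,3)\leq15$ and $\rmL(3,3,3)\leq21$. All coefficient matrices of this algorithm have rank one.
\end{example}

\section{Lower bounds from a rank-one matrix}\label{sec:bounds}

Throughout this section, we fix an algorithm \eqref{eq:alg} of length $r$. We attach to every rank-one matrix a space whose dimension determines $r$, and we bound this dimension from below. Each of the four configurations that follow calls for a different choice of the rank-one matrix.

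\subsection*{The residual space}

Let $z=ab\T\neq0$. Define
\[
Z=\{t:\gamma_t(z)=0\},\qquad k=|Z|.
\]
Let $W=\bigoplus_{t\notin Z}K^2$, with the nondegenerate symmetric bilinear form
\[
\bigl((\xi_t,\eta_t)_t,(\tilde\xi_t,\tilde\eta_t)_t\bigr)=\sum_{t\notin Z}\gamma_t(z)(\xi_t\tilde\eta_t+\eta_t\tilde\xi_t).
\]
Let $\Phi:V\to W$ send $w$ to $(u_t(w),v_t(w))_{t\notin Z}$, and put $J=\ker\Phi$ and $j=\dim J$.

A matrix $d\in K^{l\times m}$ is \emph{admissible} if $\gamma_t(d)=0$ for all $t\in Z$. For such $d$, let $D_d:W\to W$ multiply the $t$-th summand by $\gamma_t(d)/\gamma_t(z)$. The maps $D_d$ are self-adjoint and commute with each other, $D_z$ is the identity, and \eqref{eq:polar} reads
\begin{equation}\label{eq:compress}
(D_d\Phi w,\Phi\tilde w)=Q_d(w,\tilde w).
\end{equation}

By \eqref{eq:rankone}, the radical of $Q_z$ is
\[
V_0=\{w\in V: x_a(w)=y_b(w)=0\},
\]
which has codimension $2n$. By \eqref{eq:compress} with $d=z$, we have $J\subseteq V_0$ and $\Phi(V)\cap\Phi(V)^\perp=\Phi(V_0)$. Therefore the \emph{residual space}
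\[
E=\Phi(V)^\perp/\Phi(V_0)
\]
inherits a nondegenerate symmetric form. Its dimension is $2(r-k)-(\dim V-j)-(\dim V-2n-j)$. Since $\dim V=(l+m)n$, this gives
\begin{equation}\label{eq:dim}
r=(l+m-1)n+k-j+\tfrac12\dim E .
\end{equation}

Call $d$ \emph{tangent} if $d=pb\T+aq\T$ for some $p\in K^l$ and $q\in K^m$. In this case, for $w\in V_0$ and $\tilde w\in V$,
\begin{equation}\label{eq:tangent}
Q_d(w,\tilde w)=\langle x_p(w),y_b(\tilde w)\rangle+\langle x_a(\tilde w),y_q(w)\rangle=Q_z(\delta_dw,\tilde w),
\end{equation}
where $\delta_dw\in V$ is any vector with $x_a(\delta_dw)=x_p(w)$ and $y_b(\delta_dw)=y_q(w)$. This vector is unique modulo $V_0$. If $d$ is also admissible, then $D_d\Phi w-\Phi\delta_dw\in\Phi(V)^\perp$ by \eqref{eq:compress} and \eqref{eq:tangent}. We obtain a linear map
\[
\nu_d:V_0\to E,\qquad w\mapsto [D_d\Phi w-\Phi\delta_dw].
\]

\begin{lemma}\label{lem:identities}
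Let $w,\tilde w\in V_0$.
\begin{enumerate}
\item Let $d=pb\T+aq\T$ and $d'=p'b\T+a(q')\T$ be admissible, and put $\psi(w,\tilde w)=\langle x_p(w),y_{q'}(\tilde w)\rangle-\langle x_{p'}(w),y_q(\tilde w)\rangle$. Then
\begin{equation}\label{eq:comm}
(\nu_{d'}w,\nu_d\tilde w)-(\nu_dw,\nu_{d'}\tilde w)=\psi(w,\tilde w)-\psi(\tilde w,w).
\end{equation}
\item Suppose that $Z=\emptyset$, and let $p,q$ satisfy $(a\T C_tb)(p\T C_tq)=(p\T C_tb)(a\T C_tq)$ for all $t$. Then
\begin{equation}\label{eq:minor}
(\nu_{pb\T}w,\nu_{aq\T}\tilde w)=\langle x_p(\tilde w),y_q(w)\rangle .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $D_d\Phi w$ is the sum of $\Phi\delta_dw$ and of a representative of $\nu_dw$, which is orthogonal to $\Phi(V)$. The same holds for $D_{d'}\Phi\tilde w$. Evaluating $Q_z(\delta_dw,\delta_{d'}\tilde w)$ by \eqref{eq:rankone}, we find
\begin{equation}\label{eq:gram}
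(D_d\Phi w,D_{d'}\Phi\tilde w)=(\nu_dw,\nu_{d'}\tilde w)+\langle x_p(w),y_{q'}(\tilde w)\rangle+\langle x_{p'}(\tilde w),y_q(w)\rangle .
\end{equation}
The left-hand side is unchanged when $d$ and $d'$ are exchanged, because $D_d$ and $D_{d'}$ are self-adjoint and commute. Comparing the two resulting expressions gives \eqref{eq:comm}.

The hypothesis in (2) says that $D_{pb\T}D_{aq\T}=D_{pq\T}$. Thus, for $d=pb\T$ and $d'=aq\T$, equation \eqref{eq:gram} becomes
\[
Q_{pq\T}(w,\tilde w)=(\nu_{pb\T}w,\nu_{aq\T}\tilde w)+\langle x_p(w),y_q(\tilde w)\rangle .
\]
Now \eqref{eq:minor} follows from \eqref{eq:rankone}.
\end{proof}

For $d$ and $d'$ as in Lemma \ref{lem:identities}(1), let $\rho(d,d')\in\{0,1,2\}$ be the rank of
\[
p\otimes q'-p'\otimes q\in (K^l/Ka)\otimes(K^m/Kb).
\]

\begin{proposition}\label{prop:main}
Let $d,d'$ be admissible tangent matrices, and let $\rho=\rho(d,d')$. Then
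\[
r\geq (l+m-1)n+k-j+\tfrac12\rho n .
\]
If $l=m=3$ and $\rho=2$, then $j=0$, so that $r\geq 6n+k$.
\end{proposition}

\begin{proof}
We have $V_0\cong\bigl((K^l/Ka)^*\otimes K^n\bigr)\oplus\bigl((K^m/Kb)^*\otimes K^n\bigr)$. The form $\psi$ pairs the first summand with the second, and it is the Kronecker product of $p\otimes q'-p'\otimes q$ with the identity of size $n$. Hence the right-hand side of \eqref{eq:comm} is a bilinear form of rank $2\rho n$. The left-hand side has rank at most $2\dim E$. So $\dim E\geq\rho n$, and \eqref{eq:dim} gives the inequality.

Let $w\in J$. By \eqref{eq:compress}, the forms $Q_d(w,\cdot)$ and $Q_{d'}(w,\cdot)$ vanish. By \eqref{eq:tangent}, so do $x_p(w)$, $x_{p'}(w)$, $y_q(w)$ and $y_{q'}(w)$. If $l=m=3$ and $\rho=2$, then $a,p,p'$ and $b,q,q'$ are bases of $K^3$, and therefore $w=0$.
\end{proof}

\subsection*{Configuration 1: Coefficient matrices of rank one}

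In this configuration, Waksman's count cannot be improved.

\begin{theorem}\label{thm:rankone}
If all coefficient matrices have rank one, then $r\geq \frac12 n(lm+l+m-1)$.
\end{theorem}

\begin{proof}
Choose general $a$ and $b$, so that $Z=\emptyset$. Every matrix is then admissible, so $J=0$ by \eqref{eq:compress}. Moreover, \eqref{eq:minor} holds for all $p$ and $q$.

Complete $a$ and $b$ to bases $a,p_2,\dots,p_l$ and $b,q_2,\dots,q_m$. The coordinates of the $x_{p_i}$ and of the $y_{q_h}$ form a basis of $V_0^*$. Let $f_{is}$ and $g_{hs}$, with $1\leq s\leq n$, be the respective dual vectors. By \eqref{eq:minor},
\[
\bigl(\nu_{p_ib\T}\,g_{hs},\ \nu_{aq_{h'}\T}f_{i's'}\bigr)=
\begin{cases}1&\text{if }(i,h,s)=(i',h',s'),\\ 0&\text{otherwise.}\end{cases}
\]
Hence $\dim E\geq(l-1)(m-1)n$, and the claim follows from \eqref{eq:dim}.
\end{proof}

\subsection*{Configuration 2: A common kernel}

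Here \eqref{eq:minor} is available for one vector $p$ only, and we combine it with \eqref{eq:comm}.

\begin{proposition}\label{prop:kernel}
Let $l=m=3$. Suppose that there is $p\neq0$ with $p\T C_t=0$ for every $C_t$ of rank at least two. Then $r\geq\frac12(13n+1)$.
\end{proposition}

\begin{proof}
Choose general $a$ and $b$, so that $k=j=0$ and $a\notin Kp$. By \eqref{eq:dim}, it suffices to prove that $\dim E>3n$.

Fix bases $a,p,p'$ and $b,q_1,q_2$, and abbreviate
\[
\alpha=\nu_{pb\T},\quad \alpha'=\nu_{p'b\T},\quad \beta_i=\nu_{aq_i\T},\qquad x=x_p,\quad x'=x_{p'},\quad y_i=y_{q_i}.
\]
The map $(x,x',y_1,y_2)$ identifies $V_0$ with $(K^n)^4$. The hypothesis of Lemma \ref{lem:identities}(2) holds for $p$ and every $q$: it is automatic if $C_t$ has rank one, and otherwise both sides vanish. The lemma gives, for $w,\tilde w\in V_0$,
\begin{align}
(\alpha w,\beta_i\tilde w)&=\langle x(\tilde w),y_i(w)\rangle,\label{eq:k1}\\
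(\beta_iw,\alpha'\tilde w)-(\alpha'w,\beta_i\tilde w)&=\langle x'(w),y_i(\tilde w)\rangle-\langle x'(\tilde w),y_i(w)\rangle,\label{eq:k2}\\
(\alpha w,\alpha'\tilde w)&=(\alpha'w,\alpha\tilde w),\label{eq:k3}\\
(\beta_1w,\beta_2\tilde w)&=(\beta_2w,\beta_1\tilde w).\label{eq:k4}
\end{align}

Let $A=\alpha(V_0)$, let $F=A^\perp\subseteq E$, and let $V_1=\{w\in V_0:x(w)=0\}$. By \eqref{eq:k1}, we have $\ker\alpha\subseteq\ker y_1\cap\ker y_2$, so $\dim A\geq 2n$. By the same equation, $\beta_i(V_1)\subseteq F$. On $V_1\times V_1$, the left-hand side of \eqref{eq:k2} therefore has rank at most $2\dim F$, and the right-hand side has rank $2n$. Thus $\dim F\geq n$, and $\dim E=\dim A+\dim F\geq 3n$.

Suppose that equality holds. Then $\dim F=n$ and $\ker\alpha=\ker y_1\cap\ker y_2$. The space
\[
G=\{w\in V_1:\alpha'w\perp F\}
\]
has dimension at least $2n$, and the left-hand side of \eqref{eq:k2} vanishes on $G\times G$. Hence, if $w\in G$ and $x'(w)=0$, then $y_1(w)$ and $y_2(w)$ are orthogonal to $x'(G)$. Writing $s=\dim x'(G)$, we get $\dim G\leq s+2(n-s)$. It follows that $s=0$ and $G=\{w\in V_1:x'(w)=0\}$.

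Let $H=\{w\in V_1:y_1(w)=y_2(w)=0\}$. Since $H\cap G=0$ and $\dim H=\dim F$, the pairing $(w,f)\mapsto(\alpha'w,f)$ on $H\times F$ is perfect. For $w\in H$ and $\tilde w\in G$, equation \eqref{eq:k2} reduces to
\[
(\alpha'w,\beta_i\tilde w)=-\langle x'(w),y_i(\tilde w)\rangle .
\]
So there is an isomorphism $\varphi:K^n\to F$, independent of $i$, such that $\beta_i=\varphi\circ y_i$ on $G$. Apply \eqref{eq:k4} to $w,\tilde w\in G$ with $y_2(w)=0$. This gives $(\varphi y_1(w),\varphi y_2(\tilde w))=0$, and consequently $F\subseteq F^\perp=A$.

Finally, let $w\in H$. Then $\alpha w=0$, so $\alpha'w\perp A$ by \eqref{eq:k3}. In particular $\alpha'w\perp F$, which contradicts the perfectness of the pairing on $H\times F$.
\end{proof}

\subsection*{Configuration 3: Two coefficient matrices in general position}

In the first two configurations the set $Z$ was empty. We now choose $z$ so that two products are discarded.

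\begin{proposition}\label{prop:pair}
Let $l=m=3$. Suppose that two coefficient matrices $C_1,C_2$ satisfy one of the following conditions:
\begin{enumerate}
\item every nontrivial linear combination of $C_1$ and $C_2$ has rank at least two, and some combination is invertible;
\item $C_1$ and $C_2$ have rank two, their left kernels differ, and their right kernels differ.
\end{enumerate}
Then $r\geq 6n+2$.
\end{proposition}

\begin{proof}
Let $\mathcal U\subseteq K^3\times K^3$ be the set of pairs $(a,b)$ such that $a\T C_1b=a\T C_2b=0$, the vectors $C_1b,C_2b$ are independent, and the vectors $C_1\T a,C_2\T a$ are independent. This set depends only on the span of $C_1$ and $C_2$. We first show that it is not empty.

Assume (1). After changing bases, the span is generated by the identity $I$ and a matrix $C$ whose eigenspaces are one-dimensional. Such a matrix has a cyclic vector $b$. Choose $a\neq0$ with $a\T b=a\T Cb=0$. Then $a\T C^2b\neq0$, so $a\T C$ is not a multiple of $a\T$. Thus $(a,b)\in\mathcal U$.

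Assume (2). We claim that no nontrivial combination has rank at most one. Otherwise, $C_2=\lambda C_1+cf\T$ with $\lambda\neq0$. If $c$ lies in the column space of $C_1$, then the left kernels agree. If $f\T$ lies in the row space of $C_1$, then the right kernels agree. In the remaining case, $C_2$ has rank three. This proves the claim.

By the previous case, we may now assume that $C(\sigma)=\sigma_1C_1+\sigma_2C_2$ has rank exactly two for all $0\neq\sigma\in K^2$. Its adjugate is a matrix of quadratic forms in $\sigma$ of rank one. It factors as $b(\sigma)a(\sigma)\T$, where the homogeneous polynomial vectors $a(\sigma)$ and $b(\sigma)$ span the left and the right kernel of $C(\sigma)$. Neither kernel is constant, so both vectors are linear in $\sigma$, and they sweep out planes $A$ and $B$. The trilinear form $a(\sigma)\T C(\sigma')b(\sigma'')$ on $K^2$ vanishes for $\sigma=\sigma'$ and for $\sigma'=\sigma''$. It is therefore alternating, and hence zero.

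Choose $b\notin B$. Then $C_1b$ and $C_2b$ are independent; let $a\neq0$ be orthogonal to both. If $a\in A$, then $a\T C_1$ and $a\T C_2$ vanish on $B+Kb=K^3$, which contradicts (2). So $a\notin A$, and $(a,b)\in\mathcal U$.

By the Jacobian criterion, $\mathcal U$ is smooth, with tangent space
\[
T_{(a,b)}\mathcal U=\{(p,q): p\T C_ib+a\T C_iq=0\text{ for }i=1,2\}.
\]
Choose $(a,b)\in\mathcal U$ such that the set $Z$ of $z=ab\T$ is as small as possible. At the points of a Zariski neighborhood of $(a,b)$ in $\mathcal U$, the corresponding set is contained in $Z$, and hence equal to $Z$. So the bilinear form given by $C_t$ vanishes on this neighborhood for each $t\in Z$, and its differential vanishes on $T_{(a,b)}\mathcal U$. In other words, $pb\T+aq\T$ is admissible for every $(p,q)\in T_{(a,b)}\mathcal U$.

The maps $p\mapsto(p\T C_ib)_{i}$ and $q\mapsto(a\T C_iq)_i$ are isomorphisms from $K^3/Ka$ and from $K^3/Kb$ onto $K^2$. Hence there are $(p,q),(p',q')\in T_{(a,b)}\mathcal U$ such that $a,p,p'$ and $b,q,q'$ are bases. For these we have $\rho=2$. Since $k\geq2$, Proposition \ref{prop:main} gives the result.
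\end{proof}

\subsection*{Configuration 4: Coefficient matrices that are proportional on a plane}

This is the only configuration in which $\Phi$ may have a kernel. The choice of $z$ will also be used for the format $(2,3,3)$, so we record it separately.

\begin{lemma}\label{lem:plane}
Let $m=3$, let $A\subseteq K^l$ be a plane, and suppose that the bilinear form given by $C_1$ has rank two on $A\times K^3$. Then $z$ can be chosen so that:
\begin{enumerate}
\item $t\in Z$ if and only if the form given by $C_t$ on $A\times K^3$ is a multiple of the one given by $C_1$;
\item every $(X,Y)\in J$ satisfies $Y=0$ and $X\T A=0$;
\item there are admissible tangent matrices $d,d'$ with $\rho(d,d')=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bilinear form of rank two is an irreducible polynomial. Let $\mathcal S\subseteq A\times K^3$ be the irreducible hypersurface defined by $C_1$, and let $(a,b)$ be a general point of $\mathcal S$. Then $t\in Z$ if and only if the form given by $C_t$ vanishes on $\mathcal S$. This proves (1).

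By (1), the matrix $\hat a\hat b\T$ is admissible for every $(\hat a,\hat b)\in\mathcal S$. If $\hat a$ and $\hat b$ are nonzero, then \eqref{eq:compress} and \eqref{eq:rankone} give $x_{\hat a}(w)=y_{\hat b}(w)=0$ for all $w\in J$. Every nonzero $\hat a\in A$ and every nonzero $\hat b\in K^3$ occurs in such a pair. This proves (2).

For (3), note that $a\T C_1\neq0$. Choose $p\in A\setminus Ka$, and choose $q$ with $a\T C_1q=-p\T C_1b$. Choose also $q'\notin Kb$ with $a\T C_1q'=0$. By (1), the matrices $d=pb\T+aq\T$ and $d'=a(q')\T$ are admissible, and $\rho(d,d')$ is the rank of $p\otimes q'$.
\end{proof}

\begin{proposition}\label{prop:triple}
Let $l=m=3$, let $0\neq c\in K^3$, and put $\Gamma=\{\lambda I+cf\T:\lambda\in K,\ f\in K^3\}$. If $C_1=I$ and $C_2,C_3\in\Gamma$, then $r\geq\frac12(11n+6)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:plane} with $A=c^\perp$. Then $Z=\{t:C_t\in\Gamma\}$ contains $1,2,3$, and the elements of $J$ have the form $(c\xi\T,0)$ with $\xi\in K^n$. Proposition \ref{prop:main} gives $r\geq\frac{11}2n+k-j$. It remains to show that $j\leq k-3$.

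Since $\dim\Gamma=4$, there is a matrix $d$ such that the functional $C\mapsto\tr(d\T C)$ vanishes at $C_1,C_2,C_3$ but not on all of $\Gamma$. As $C_1=I$, this forces $d\T c\neq0$. The set $Z'=\{t\in Z:\gamma_t(d)\neq0\}$ has at most $k-3$ elements. Let $w=(c\xi\T,0)\in J$. Then $B_t(w,\cdot)=0$ for $t\notin Z$, so \eqref{eq:polar} gives
\[
\sum_{t\in Z'}\gamma_t(d)B_t(w,\tilde w)=Q_d(w,\tilde w)=\xi\T\tilde Yd\T c\qquad\text{for all }\tilde w\in V.
\]
The right-hand side is a nonzero linear form in $\tilde w$ when $\xi\neq0$, and it vanishes for $\tilde w\in J$. Therefore $w\mapsto(u_t(w),v_t(w))_{t\in Z'}$ embeds $J$ into a space of dimension $2|Z'|$, and the image is totally isotropic for a nondegenerate symmetric form. Hence $j\leq|Z'|\leq k-3$.
\end{proof}

\section{Consequences for small matrix formats}\label{sec:conseq}

We now apply the bounds of Section \ref{sec:bounds} to arbitrary algorithms and compare the outcome with Examples \ref{ex:two} and \ref{ex:three}. All statements hold over every field.

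\subsection{Arbitrary inner dimension}

A general choice of $z$ already determines an infinite family of values. It also improves \eqref{eq:blaser} whenever $l,m\geq3$ and $n>l+m-3$.

\begin{theorem}\label{thm:2n2}
For every $n\geq1$, we have $\rmL(2,n,2)=\lceil 7n/2\rceil$. For $l,m\geq3$, we have $\rmL(l,n,m)\geq(l+m)n$.
\end{theorem}

\begin{proof}
For general $a$ and $b$, we have $k=j=0$, and all matrices are admissible. We can achieve $\rho=1$ if $l=m=2$, and $\rho=2$ if $l,m\geq3$. Proposition \ref{prop:main} gives both lower bounds. For the upper bound, split the inner dimension into $\lfloor n/2\rfloor$ blocks of size two and at most one block of size one. These cost seven and four multiplications respectively.
\end{proof}

With Strassen's algorithm on the blocks, the upper bound is attained by a bilinear algorithm. So commutativity saves nothing in the format $(2,n,2)$, although $\rmL(2,2,n)\leq 3n+1$ by Example \ref{ex:two}.

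\subsection{The format $(2,3,3)$}

\begin{theorem}\label{thm:233}
We have $\rmL(2,3,3)=15$.
\end{theorem}

\begin{proof}
The upper bound is Example \ref{ex:three}. Consider an algorithm of length $r$. If all coefficient matrices have rank one, then $r\geq15$ by Theorem \ref{thm:rankone}. Otherwise, we may assume that $C_1$ has rank two, and we apply Lemma \ref{lem:plane} with $A=K^2$. We obtain $k\geq1$, $j=0$ and $\rho=1$. Proposition \ref{prop:main} gives $r\geq 12+1+\frac32$, so $r\geq15$.
\end{proof}

\subsection{The formats $(3,2,3)$ and $(3,3,3)$}

\begin{theorem}\label{thm:333}
We have $\rmL(3,2,3)=14$ and $20\leq\rmL(3,3,3)\leq21$.
\end{theorem}

\begin{proof}
The upper bounds are Examples \ref{ex:two} and \ref{ex:three}. We show that every algorithm for the format $(3,n,3)$ has length
\begin{equation}\label{eq:min}
r\geq\min\Bigl\{6n+2,\ \frac{11n+6}2,\ \frac{13n+1}2\Bigr\}.
\end{equation}
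The minimum is $27/2$ for $n=2$ and $39/2$ for $n=3$, so the lower bounds follow. Note that $r\geq9$, because the coefficient matrices span $K^{3\times3}$.

First suppose that no coefficient matrix is invertible. If two matrices of rank two have different left kernels and different right kernels, we apply Proposition \ref{prop:pair}(2). Otherwise, any two matrices of rank two share their left kernel or their right kernel. If two of them have different left kernels, they share a right kernel. Every other one has a left kernel different from that of one of these two, so it has the same right kernel as well. Thus all matrices of rank two have a common left kernel or a common right kernel. After transposing if necessary, Proposition \ref{prop:kernel} applies. This includes the case in which all coefficient matrices have rank one.

Now suppose that some coefficient matrix is invertible. We may assume that $C_1=I$. If some $C_t-\lambda I$ has rank at least two for every $\lambda\in K$, we apply Proposition \ref{prop:pair}(1). So we may write
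\[
C_t=\lambda_tI+c_tf_t\T\qquad\text{for all }t\geq2 .
\]
If some $c_tf_t\T$ is zero, or if two of the $c_t$ are proportional, or if two of the $f_t$ are proportional, then Proposition \ref{prop:triple} applies, after reordering and transposing if necessary. Hence we may assume that the $c_t$ are pairwise independent, and so are the $f_t$. Two cases remain.

\emph{Case 1: $f_t\T c_t\neq0$ for some $t\geq2$.} The pairing $a\T b$ is then nondegenerate on $c_t^\perp\times f_t^\perp$. So the equation $a\T b=0$ defines a bijection between the lines in $c_t^\perp$ and the lines in $f_t^\perp$. For a corresponding pair $(a,b)$ and $s\notin\{1,t\}$, we have
\[
a\T C_sb=(a\T c_s)(f_s\T b).
\]
Each factor vanishes for only one pair of lines. Thus we can choose $(a,b)$ with $Z=\{1,t\}$.

Since $a\T c_t=f_t\T b=0$, the matrix $pb\T+aq\T$ is admissible as soon as $p\T b+a\T q=0$. Choose bases $a,p,p'$ and $b,q,q'$ with
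\[
p\T b=1,\qquad a\T q=-1,\qquad (p')\T b=a\T q'=0 .
\]
The tangent matrices given by $(p,q)$ and $(p',q')$ are admissible, and $\rho=2$. By Proposition \ref{prop:main}, $r\geq6n+2$.

\emph{Case 2: $f_t\T c_t=0$ for all $t\geq2$.} Put $\lambda_1=1$. Equation \eqref{eq:polar} with $d=I$ gives $Q_I=\sum_t3\lambda_tB_t$. The form $Q_I$ has rank $6n$, and each $B_t$ has rank at most two. So at least three of the $\lambda_t$ are nonzero, and we may assume that $\lambda_2,\lambda_3\neq0$. The matrix $C_2$ is invertible, because $c_2f_2\T$ is nilpotent. We claim that $C_2$ and $C_3$ satisfy condition (1) of Proposition \ref{prop:pair}.

Suppose that a nontrivial combination
\[
\sigma C_2+\tau C_3=\mu I+\sigma c_2f_2\T+\tau c_3f_3\T,\qquad \mu=\sigma\lambda_2+\tau\lambda_3,
\]
equals $cf\T$ for some vectors $c$ and $f$. If $\mu=0$, then $\sigma$ and $\tau$ are both nonzero, and the combination has rank two, a contradiction. If $\mu\neq0$, then $\mu I=MN\T$, where $M$ has columns $c,-\sigma c_2,-\tau c_3$ and $N$ has columns $f,f_2,f_3$. It follows that $N\T M=\mu I$. The middle diagonal entry gives $\mu=-\sigma f_2\T c_2=0$, again a contradiction. This proves the claim, and hence $r\geq6n+2$.

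In every case \eqref{eq:min} holds.
\end{proof}

By Theorem \ref{thm:rankone}, an algorithm for $3\times3$ matrices with $20$ multiplications, if one exists, must have a coefficient matrix of rank at least two. Whether it exists remains open.

\end{document}
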